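\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd,fullpage,enumitem,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

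\title{A mirror theorem for $\Sym^d\P^r$ to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a mirror theorem for the orbifold $\Sym^d\P^r=[(\P^r)^d/S_d]$ that holds to all orders in every variable of its Chen-Ruan cohomology: an explicit power series equals the big $J$-function after a change of variables. This extends a theorem of Silversmith, which holds to first order in the twisted sectors and assumes two conjectural identities. We also prove those identities. The main input is a formula for the Gromov-Witten classes of $\Sym^dX$, for any smooth projective $X$, that commutes with Givental's group action. It gives the same mirror theorem, and a closed graph sum in every genus, whenever $X$ has semisimple quantum cohomology.
\end{abstract}
\maketitle

\section{Introduction}
A mirror theorem identifies a generating function of genus-zero Gromov-Witten invariants, the $J$-function, with an explicit power series, the $I$-function. Such theorems go back to work on projective spaces and their hypersurfaces \cite{Giv96}, and for toric stacks they are known to all orders in the twisted-sector variables \cite{CCIT15}. Much less is known when the isotropy groups are nonabelian. For $\Sym^d\P^r$, Silversmith \cite[Theorem 6.3, Corollary 6.6]{Sil} found an $I$-function that is linear in the twisted-sector variables $\x$. He showed that it agrees with $J$ modulo $(\x)^2$, provided that two conjectural combinatorial identities hold, and he asked for an explicit $I$-function valid to all orders \cite[Remarks 1.1, 6.4]{Sil}.

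This paper gives one. Its first half concerns an arbitrary smooth projective variety $X$. We express the Gromov-Witten classes of $\Sym^dX$ in terms of those of $X$ (Theorem \ref{thm:product}). From this we show that the fundamental solution $L$, and in the semisimple case the $R$-matrix, pass from $X$ to $\Sym^dX$ by one rule: an operator $F(z)$ on $H^*(X)$ is replaced by
\[
F^{[d]}(z)=F(z/\lambda_1)\otimes\cdots\otimes F(z/\lambda_\ell)\qquad\text{on the sector of cycle type }(\lambda_1,\ldots,\lambda_\ell).
\]
In the second half we use these two operators to characterize the $J$-function (Theorem \ref{thm:char}), and then solve for it.

\medskip
\noindent\textbf{Corollary \ref{cor:Pr}.} \emph{For all $d,r\ge1$, and to all orders in a general Chen-Ruan class $\x$,}
\[
I_{\Sym^d\P^r}(\tau,\x,z)=J_{\Sym^d\P^r}\big(\tau^{(d)}+\mathbf m(\x),z\big),\qquad \mathbf m(\x)=\x+O(\x^2).
\]
\emph{Here $\tau^{(d)}$ is an untwisted divisor class, the argument of $J$ is the coefficient of $z^0$ in $I$, and}
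\begin{gather*}
I_{\Sym^d\P^r}=zL^{[d]}(z)\Big(1+\sum_{n\ge1}\ \sum_{k_1,\ldots,k_n\ge1}z^{-k_1}A_{k_2-k_1}\cdots A_{k_n-k_{n-1}}A_{-k_n}1\Big),\\
\sum_kA_kz^k=1-M^{[d]}(z)^{-1}\,e^{-\tilde\x\cup/z}\,M^{[d]}(z).
\end{gather*}
\emph{The matrix $L$ is the hypergeometric series \eqref{eq:LPr}, $M$ is its product \eqref{eq:M} with a Stirling series, and $\tilde\x$ is the linear function \eqref{eq:xtilde} of $\x$. Modulo $(\x)^2$ this recovers Silversmith's series, so his theorem holds unconditionally.}
\medskip

\begin{rem}
The series $I$ is not a single hypergeometric sum, as it is for a toric stack. At each order in $\x$ it involves a finite sum of products of Laurent coefficients of explicit series. We do not know whether a single sum exists for all $d$. The change of variables $\mathbf m$ can be removed at the price of summing over trees (Theorem \ref{thm:trees}).
\end{rem}

We go beyond \cite{Sil} in three further ways.
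\begin{itemize}
\item \emph{Other targets.} The mirror theorem holds for every $X$ with generically semisimple quantum cohomology, with or without a torus action (Theorem \ref{thm:mirror}). Its first-order part holds for every $X$. For general $X$ we also obtain the higher orders, but only as integrals over Hurwitz spaces (Corollary \ref{cor:J}).
\item \emph{Higher genus.} Theorem 4.5 of \cite{Sil} reduces the invariants of $\Sym^d\P^r$ to Hurwitz-Hodge integrals. Theorem \ref{thm:allgenus} evaluates them in every genus, using only the data of $\P^r$, characters of symmetric groups, and $\psi$-integrals on $\Mbar_{g,n}$.
\item \emph{The two identities.} Our argument does not use them, but we prove them in Section \ref{sec:appendix}.
\end{itemize}

The closest earlier work besides \cite{Sil} is that of Costello \cite{Cos}, as corrected by Herr and Wise \cite{HW}. It compares the virtual classes for $X$ and $\Sym^dX$ in order to recover the higher-genus invariants of $X$. Costello also observed that the small quantum cohomology of $\Sym^dX$ is given by the construction of Lehn and Sorger \cite{LS}, and suggested a reconstruction theorem for symmetric products of certain Fano manifolds. Nesterov \cite{Nes} defines an $I$-function for $\Sym^dX$, with a variable for the transposition class, by means of relative invariants of $X\times\P^1$ in all genera. Wise \cite{Wise} treats $\Sym^2\P^2$ in genus zero, and Pandharipande and Tseng \cite{PT} treat $\Sym^d\C^2$ in all genera. Zong's formula \cite{Zong} applies to GKM orbifolds, which excludes $\Sym^d\P^r$ for $d\ge2$.

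It may help to compare our proof with that of \cite{Sil}, which has two parts:
\begin{enumerate}
\item localization on the space of stable maps to $\Sym^d\P^r$, leading to a recursion at the nonzero poles in $z$;
\item a check at $z=0$, using Tseng's quantum Riemann-Roch theorem \cite{Tse}, that a guessed series lies on the cone of each fixed point.
\end{enumerate}
We replace these as follows.
\begin{enumerate}[label=(\arabic*$'$)]
\item We prove an $S_d$-twisted form of Behrend's product formula \cite{Beh99}, following his argument and using the stack constructed in \cite{HW}. We then show that it commutes with the $R$-matrix action (Theorem \ref{thm:functor}). This explains the substitution $z\mapsto z/\lambda_i$, which already appears in the $I$-function and in the Riemann-Roch operator of \cite{Sil}.
\item We solve the condition at $z=0$ by Birkhoff factorization. The idea of obtaining a semisimple Frobenius manifold from a loop group element in this way is due to van de Leur \cite{vdL}; see also \cite{FLS}.
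\end{enumerate}

\section{Notation, conventions, and background}
We work over $\C$. A torus $T$, possibly trivial, acts on all targets, and $\Bbbk$ is the fraction field of $H^*_T(\mathrm{pt},\Q)$. Curve classes are taken up to numerical equivalence. If there is odd cohomology, tensor products carry the usual signs, which we suppress. For a Laurent series $f$ in $z$, we write $[f]_{\le k}$ for the sum of its terms of degree at most $k$.

\subsection{Partitions and multipartitions}
A partition $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ has length $\ell(\lambda)=\ell$ and symmetry group $\Aut\lambda\subseteq S_\ell$. We put $\mathfrak z_\lambda=|\Aut\lambda|\prod_i\lambda_i$. For partitions $\nu,\lambda$ of $m$, let $f_\nu(\lambda)$ be the scalar by which the sum of the conjugacy class $\lambda$ acts on the irreducible representation $\nu$ of $S_m$. A \emph{multipartition} is a tuple $\sigma=(\sigma_0,\ldots,\sigma_r)$ of partitions whose sizes $\mu=(\mu_0,\ldots,\mu_r)$ add up to $d$. We call $\mu$ its \emph{type}.

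\subsection{Orbifold Gromov-Witten theory}
Let $Y$ be a smooth proper Deligne-Mumford stack with projective coarse space. Its state space is $H^*_{CR,T}(Y)\otimes\Bbbk$, paired by integration over the inertia stack, and $\gamma_\phi,\gamma^\phi$ denote dual bases. We integrate over the stacks $\Mbar_{g,n}(Y,\beta)$ of \cite{AV,AGV}, whose marked gerbes are not trivialized. This gives the same invariants as the weighted virtual class of \cite{Tse,CCIT15}. All $\psi$-classes are those of coarse curves.

For $2g-2+n>0$, let $\Omega^Y_{g,n}(a_1,\ldots,a_n)$ be the pushforward to $\Mbar_{g,n}$ of $\sum_\beta Q^\beta\prod_i\ev_i^*a_i\cap[\Mbar_{g,n}(Y,\beta)]^\vir$. We abbreviate $a=(a_1,\ldots,a_n)$. For a class $\theta$ with formal coefficients, put
\[
\Omega^{Y,\theta}_{g,n}(a)=\sum_{m\ge0}\frac1{m!}\pi_{m*}\Omega^Y_{g,n+m}(a,\theta,\ldots,\theta),
\]
where $\pi_m$ forgets the last $m$ points. The three-point classes define the quantum product $\star$ at $\theta$. The fundamental solution and the $J$-function are
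\[
L_Y(\theta,z)a=a+\sum_{\beta,m,\phi}\frac{Q^\beta}{m!}\Big\langle a,\theta,\ldots,\theta,\frac{\gamma_\phi}{z-\psi}\Big\rangle_{0,m+2,\beta}\gamma^\phi,\qquad J_Y(\theta,z)=zL_Y(\theta,z)1.
\]
The series $J_Y(\theta,-z)$ lies on the Givental cone $\mathcal L_Y$, and for general $\theta$ it determines the cone. For any class $v$ and any untwisted divisor class $H$ we have
\begin{equation}\label{eq:qde}
z\partial_vL_Y=L_Y\circ(v\star),\qquad (H\cup{}+z\partial^Q_H)L_Y=L_Y\circ(H\star),\qquad L_Y|_{Q=\theta=0}=1,
\end{equation}
where $\partial_H^QQ^\beta=(H\cdot\beta)Q^\beta$. For $2g-2+n>0$, descendants and ancestors are related by
\begin{equation}\label{eq:ancestor}
\sum_{\beta,m}\frac{Q^\beta}{m!}\Big\langle\frac{a_1}{z_1-\psi},\ldots,\frac{a_n}{z_n-\psi},\theta,\ldots,\theta\Big\rangle_{g,n+m,\beta}
=\int_{\Mbar_{g,n}}\frac{\Omega^{Y,\theta}_{g,n}\big(L_Y(z_1)^*a_1,\ldots,L_Y(z_n)^*a_n\big)}{\prod_i(z_i-\psi_i)},
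\end{equation}
where $^*$ denotes the adjoint. See \cite{KM} and \cite[Appendix 2]{CG}; the proof is the same for orbifolds.

\subsection{Symmetric product stacks}
Let $X$ be a smooth projective variety and $V=H^*_T(X)\otimes\Bbbk$. A map $S\to\Sym^dX$ consists of an \'etale cover $\rho:S'\to S$ of degree $d$ and a map $f':S'\to X$. When $S$ is a curve, its degree is $f'_*[S']$. The sector of a partition $\lambda$ of $d$ is the quotient of $X^{\ell(\lambda)}$ by a centralizer of order $\mathfrak z_\lambda$. So the state space of $\Sym^dX$ is
\[
V^{[d]}=\bigoplus_{\lambda}\big(V^{\otimes\ell(\lambda)}\big)^{\Aut\lambda},\qquad(a,b)=\frac1{\mathfrak z_\lambda}\int_{X^{\ell(\lambda)}}a\cup b\quad\text{on the sector }\lambda.
\]
For $\gamma\in V$, let $\gamma^{(d)}=\sum_{i=1}^d1\otimes\cdots\otimes\gamma\otimes\cdots\otimes1$, a class in the untwisted sector. For a series $F(z)$ of operators on $V$, let $F^{[d]}(z)$ act on the sector $\lambda$ by $\bigotimes_iF(z/\lambda_i)$. The rule $F\mapsto F^{[d]}$ respects products and adjoints.

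Throughout, $\tau$ is the general element of a fixed even subspace of $V$. We put $\Lambda=\Bbbk[[Q,\tau]]$ and $L(z)=L_X(\tau,z)$.

\subsection{Cohomological field theories}
A \emph{CohFT} means a cohomological field theory with unit, with the conventions of \cite{PPZ}. Each $\Omega^{Y,\theta}$ is one. Let $\Mbar^\bullet$ be the stack of stable marked curves that may be disconnected. We write $\Omega^\bullet$ for the extension of $\Omega$ to $\Mbar^\bullet$ by products over connected components. Let $\xi:\mathcal B\to\Mbar_{g,n}$ be the stack of stable curves with a chosen node and an ordering of its branches. Normalizing the node lets us evaluate $\Omega^\bullet$ on $\mathcal B$, and the gluing axiom reads $\xi^*\Omega_{g,n}(a)=\Omega^\bullet(a,\Delta)$, where $\Delta=\sum_\phi\gamma_\phi\otimes\gamma^\phi$.

An \emph{$R$-matrix} is a series of operators $R(z)=1+R_1z+\cdots$ with $R(z)R(-z)^*=1$. The CohFT $R.\Omega$ is a sum over stable graphs, weighted by the inverse order of the automorphism group, in which:
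\begin{itemize}
\item a vertex carries $\Omega$, and the $i$th leg carries $R(\psi)^{-1}a_i$;
\item an edge carries $\big(1-R(\psi)^{-1}\otimes R(\psi')^{-1}\big)\Delta/(\psi+\psi')$;
\item a vertex has any number of unordered \emph{dilaton legs}, which carry $\psi(1-R(\psi)^{-1}1)$ and are then forgotten.
\end{itemize}
This is a group action \cite[Section 2]{PPZ}. Hence, if $R=e^N$, the family $\Omega_s=e^{sN}.\Omega$ satisfies
\begin{equation}\label{eq:flow}
\frac d{ds}\Omega_s(a)=-\sum_i\Omega_s(\ldots,N(\psi_i)a_i,\ldots)+\pi_{1*}\Omega_s\big(a,\psi N(\psi)1\big)+\frac12\xi_*\Omega_s^\bullet\big(a,E_N(\psi,\psi')\big),
\end{equation}
where $E_N(\psi,\psi')=\big(N(\psi)\otimes1+1\otimes N(\psi')\big)\Delta/(\psi+\psi')$.

\begin{thm}[Teleman \cite{Tel}]\label{thm:teleman}
Let $\Omega$ be a CohFT over $\C$ whose algebra is semisimple, and let $\omega$ be its part of cohomological degree zero. Then $\Omega=R.\omega$ for a unique $R$-matrix $R$.
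\end{thm}
We apply this over an algebraic closure $K$ of the fraction field of $\Lambda$, which is isomorphic to $\C$ as an abstract field. We say that $X$ is \emph{semisimple} if $(V\otimes K,\star)$ is semisimple at $\tau$.

\subsection{Admissible covers}
Let $\bl=(\lambda^1,\ldots,\lambda^n)$ be partitions of $d$, with $2g-2+n>0$, and let $\Aut\bl=\prod_i\Aut\lambda^i$. A twisted stable map to $BS_d$ with monodromy $\bl$ gives an admissible cover $\rho:C'\to C$ of coarse curves. Let $\Hbar=\Hbar_{g,\bl}$ be the stack of such maps, together with a labeling of the points over the $i$th marking by the parts of $\lambda^i$. It is smooth and proper of dimension $3g-3+n$, and it is the normalization of the Harris-Mumford stack $\mathcal A$ of labeled admissible covers \cite{HM,ACV}. The locus $\mathcal H$ of smooth covers is dense.

Since $\omega^{\log}_{C'}=\rho^*\omega_C^{\log}$, the marked curve $C'$ is stable. So there are maps
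\[
\Mbar_{g,n}\xleftarrow{\ \tgt\ }\Hbar\xrightarrow{\ \src\ }\Mbar^\bullet.
\]
The $\psi$-class at a marked point of $C'$ with ramification index $\eta$ is $1/\eta$ times the $\psi$-class at its image.

For a partition $\kappa$ of $d$, let $\Hbar_\kappa$ be the stack of labeled covers of the normalized curves in $\mathcal B$, with profile $\kappa$ at both new points. Gluing equal labels maps $\Hbar_\kappa$ to $\mathcal B\times_{\Mbar_{g,n}}\mathcal A$. Let $\xi':\mathcal B'\to\Mbar^\bullet$ be the analogue of $\xi$. Choosing the $j$th glued node maps $\Hbar_\kappa$ to $\mathcal B'\times_{\Mbar^\bullet}\mathcal A$. Write $[\Hbar_\kappa]$ and $[\Hbar_\kappa]_j$ for the respective pushforwards of the fundamental class. Then
\begin{equation}\label{eq:boundary}
\xi^![\mathcal A]=\sum_\kappa\frac{\prod_i\kappa_i}{|\Aut\kappa|}[\Hbar_\kappa],\qquad
\xi'^![\mathcal A]=\sum_\kappa\frac{\prod_i\kappa_i}{|\Aut\kappa|}\sum_j\frac1{\kappa_j}[\Hbar_\kappa]_j.
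\end{equation}
Indeed, at a cover whose target has one node, $\mathcal A$ is locally a smooth factor times $\{t_1^{\kappa_1}=\cdots=t_\ell^{\kappa_\ell}=t\}$, where $t$ and $t_j$ smooth the nodes of $C$ and $C'$ \cite[Section 4]{HM}. The divisor $t=0$ has multiplicity $\prod_i\kappa_i$, and the divisor $t_j=0$ has multiplicity $\prod_{i\ne j}\kappa_i$. The nodes of $C'$ can be labeled in $|\Aut\kappa|$ ways.

\section{The Gromov-Witten classes of \texorpdfstring{$\Sym^dX$}{Sym X}}
In this section $X$ is any smooth projective variety. We define the symmetric power of a CohFT and show that it computes $\Omega^{\Sym^dX}$.

\subsection{Symmetric powers of a CohFT}
\begin{Def}
Let $\Omega$ be a CohFT on $V$. For classes $a_i\in V^{[d]}$ in the sectors $\lambda^i$, put
\[
(\Sym^d\Omega)_{g,n}(a)=\frac1{|\Aut\bl|}\tgt_*\src^*\Omega^\bullet(a),
\]
where the tensor factors of $a_i$ are inserted at the points over the $i$th marking.
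\end{Def}

\begin{lem}\label{lem:points}
For $\gamma_1,\ldots,\gamma_m\in V$,
\[
\pi_{m*}(\Sym^d\Omega)_{g,n+m}\big(a,\gamma_1^{(d)},\ldots,\gamma_m^{(d)}\big)=\frac1{|\Aut\bl|}\tgt_*\src^*\pi_{m*}\Omega^\bullet(a,\gamma_1,\ldots,\gamma_m).
\]
On the right, $\pi_m:\Mbar^\bullet_{+m}\to\Mbar^\bullet$ forgets $m$ points, which may lie on any components. For $m=1$, the formula remains true with $\psi^k$ inserted at the extra point on both sides.
\end{lem}
\begin{proof}
Let $\Hbar^{+m}$ parametrize covers with $m$ further markings of trivial monodromy and one chosen point over each. The class $\gamma^{(d)}$ puts $\gamma$ at one point of a fiber and $1$ at the others, and the unit axiom lets us forget those others. So the left side is $|\Aut\bl|^{-1}$ times the pushforward from $\Hbar^{+m}$ of $\Omega^\bullet(a,\gamma_1,\ldots,\gamma_m)$, pulled back through the proper map
\[
\Hbar^{+m}\longrightarrow\Hbar\times_{\Mbar^\bullet}\Mbar^\bullet_{+m}.
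\]
The target is flat over $\Hbar$. Both sides therefore contain, as a dense open substack, the smooth covers with $m$ points of $C'$ whose images in $C$ are distinct and unmarked. So the map is birational, and flat base change gives the formula. For $m=1$ the fiber product is the universal curve $C'$. The two $\psi$-classes are then $c_1(\rho^*\omega_C^{\log})$ and $c_1(\omega_{C'}^{\log})$, which are equal.
\end{proof}

\begin{prop}\label{prop:cohft}
$\Sym^d\Omega$ is a CohFT on $V^{[d]}$. In its algebra, $\gamma^{(d)}$ acts on the sector $\lambda$ by $\sum_i\lambda_i(\gamma\star)_i$, where the subscript indicates the $i$th tensor factor.
\end{prop}
\begin{proof}
Let $E\in V^{\otimes\ell(\kappa)}\otimes V^{\otimes\ell(\kappa)}$, and let $\overline E$ be its average over $\Aut\kappa\times\Aut\kappa$. This group acts on $\Hbar_\kappa$ by relabeling. So, using the maps $\src$ and $\tgt$ of $\Hbar_\kappa$, we have on $\mathcal B$
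\begin{equation}\label{eq:average}
\frac{\prod_i\kappa_i}{|\Aut\kappa|\,|\Aut\bl|}\tgt_*\src^*\Omega^\bullet(a,E)=(\Sym^d\Omega)^\bullet\big(a,\mathfrak z_\kappa\overline E\big).
\end{equation}
The diagonal class of $V^{[d]}$ is $\sum_\kappa\mathfrak z_\kappa\overline{\Delta^{\otimes\ell(\kappa)}}$. Hence the gluing axiom follows from that of $\Omega$ and the first formula in \eqref{eq:boundary}. The unit axiom follows as in Lemma \ref{lem:points}, since the unit is $\frac1d1^{(d)}$ and the map $C'\to C$ of universal curves has degree $d$.

Now take $(g,n)=(0,3)$, with the third marking untwisted. The other two profiles must be equal, say to $\lambda$. The only cover is the disjoint union of the maps $w\mapsto w^{\lambda_i}$, and it has $\mathfrak z_\lambda$ automorphisms. Its $i$th component has $\lambda_i$ points over the third marking. The unit axiom for $\Omega$ then gives $(\Sym^d\Omega)_{0,3}(a,b,1)=(a,b)$ and $(\Sym^d\Omega)_{0,3}(a,b,\gamma^{(d)})=\big(\sum_i\lambda_i(\gamma\star)_ia,b\big)$.
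\end{proof}

\subsection{The product formula}
\begin{thm}\label{thm:product}
$\Omega^{\Sym^dX,\tau^{(d)}}=\Sym^d(\Omega^{X,\tau})$.
\end{thm}
We use Costello's pushforward formula in the form proved in \cite[Theorem 1.1 and Section 2]{HW}. Let $\mathfrak D\to\mathfrak P$ be a proper birational morphism of Deligne-Mumford type between Artin stacks of the same pure dimension. Let $P$ be a Deligne-Mumford stack with a perfect obstruction theory relative to $\mathfrak P$, and give $P\times_{\mathfrak P}\mathfrak D$ the pulled-back theory. Then $[P\times_{\mathfrak P}\mathfrak D]^\vir$ pushes forward to $[P]^\vir$.

\begin{proof}
By Lemma \ref{lem:points} we may take $\tau=0$. Fix $g,\bl,\beta$. Let $\widetilde{\mathcal M}$ be the stack of stable maps to $\Sym^dX$ with these data and with labeled fibers over the markings. It is an $\Aut\bl$-torsor over the corresponding part of $\Mbar_{g,n}(\Sym^dX,\beta)$. Let $\mathfrak M^\bullet$ be the stack of prestable marked curves all of whose connected components have $2g-2+n>0$. Let $\Mbar^\bullet(X,\beta)$ be the stack of stable maps from such curves to $X$. We will construct a Cartesian diagram
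\[
\begin{CD}
\widetilde{\mathcal M}@>>>P@>>>\Mbar^\bullet(X,\beta)\\
@VVV@VVV@VVV\\
\mathfrak D@>>>\mathfrak P@>>>\mathfrak M^\bullet\\
@.@VVV@VV{\text{stabilize}}V\\
@.\Hbar@>{\src}>>\Mbar^\bullet,
\end{CD}
\]
in which $\mathfrak P$ and $P$ are defined as fiber products.

\smallskip\noindent\textbf{The stack $\mathfrak D$.}
This is the stack of \cite[Section 3.1]{HW}, except that we allow any genus and disconnected covers. Call a morphism $c:C'\to D$ of prestable marked curves a \emph{contraction} if $Rc_*\O_{C'}=\O_D$. An object of $\mathfrak D$ is a prestable twisted curve $\mathcal C$ with a representable map to $BS_d$ and labeled fibers, together with a contraction $c:C'\to D$ of the associated cover. We require that over each unstable component of $C$ there is a component not contracted by $c$. Equivalently, $\mathcal C\to\Sym^dD$ is stable.

An \'etale cover deforms uniquely with its base. A contraction deforms uniquely with its source, since $R^1c_*\O=0$ makes $c_*\O$ flat. So $\mathfrak D$ is \'etale over the stack of twisted curves. It is therefore smooth of dimension $3g-3+n$, and the locus where $C$ is smooth is dense. On that locus $c$ is an isomorphism, so the locus is $\mathcal H$.

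Stabilization of maps to $BS_d$ \cite[Section 9]{AV} gives $\mathfrak D\to\Hbar$. The unstable components of $C'$ are exactly those over unstable components of $C$. So the source of the stabilized cover is the stabilization of $C'$, which is also that of $D$. This defines $\mathfrak D\to\mathfrak P$.

\smallskip\noindent\textbf{The top row.}
Given $\mathcal C\to\Sym^dX$, let $C'\to D\to X$ be the stabilization of $f'$. A component of $C'$ over an unstable component of $C$ is rational with at most two special points. It is contracted in $D$ exactly when $f'$ is constant on it. So the stability condition for maps to $\Sym^dX$ agrees with the one defining $\mathfrak D$. Conversely, a contraction followed by a stable map is the stabilization of the composite. Hence $\widetilde{\mathcal M}=\mathfrak D\times_{\mathfrak M^\bullet}\Mbar^\bullet(X,\beta)$.

The tangent bundle of $\Sym^dX$ pulls back to $\rho_*f'^*TX$ \cite[Lemma 2.4]{Sil}. Since $Rc_*\O=\O$, deformations and obstructions of $\mathcal C\to\Sym^dX$ with the curves fixed are those of $D\to X$. So the obstruction theory of $\widetilde{\mathcal M}$ over $\mathfrak D$ is pulled back from that of $\Mbar^\bullet(X,\beta)$ over $\mathfrak M^\bullet$.

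\smallskip\noindent\textbf{The map $\mathfrak D\to\mathfrak P$ is proper.}
Since $\mathfrak P$ is separated over $\mathfrak M^\bullet$, it suffices to treat $\mathfrak D\to\mathfrak M^\bullet$. Take a smooth chart $S\to\mathfrak M^\bullet$ of finite type, with $D\to S$ projective. Labeled twisted stable maps of fixed degree to the relative symmetric product $\Sym^d_SD$ form a proper Deligne-Mumford stack over $S$ \cite[Theorem 1.4.1]{AV}. Inside it, $\mathfrak D_S$ is cut out by the closed condition that $c$ preserve markings and the open condition $Rc_*\O=\O$.

We check that $\mathfrak D_S$ is closed. As $\mathcal H$ is dense, it is enough to consider families over a discrete valuation ring with generic fiber in $\mathcal H$. The total spaces of $C'$ and $D$ are then normal surfaces with singularities of type $A$, and $c$ is proper and birational. These singularities are rational, so $Rc_*\O=\O$. By flatness the same holds on the special fiber.

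\smallskip\noindent\textbf{The map $\mathfrak D\to\mathfrak P$ is birational.}
Stabilization is flat of relative dimension zero \cite{Beh97}, and in its fiber over a smooth curve, that curve is a dense open point. So $\mathfrak P$ has pure dimension $3g-3+n$, and the locus where $D$ is smooth is a dense open copy of $\mathcal H$. Over this locus $c$ contracts every unstable component of $C'$. So $C$ has no unstable component, and is smooth. Thus $\mathfrak D\to\mathfrak P$ is an isomorphism over $\mathcal H$.

\smallskip
It follows that $[\widetilde{\mathcal M}]^\vir$ pushes forward to $[P]^\vir$. Flatness gives $\src^![\mathfrak M^\bullet]=[\mathfrak P]$, and virtual pullbacks commute with Gysin maps \cite{Man}, so $[P]^\vir=\src^![\Mbar^\bullet(X,\beta)]^\vir$. The evaluation maps of $\widetilde{\mathcal M}$ factor through $\Mbar^\bullet(X,\beta)$. We cap with the insertions, push forward to $\Hbar$ and sum over $\beta$, obtaining $\src^*(\Omega^X)^\bullet(a)$. Applying $|\Aut\bl|^{-1}\tgt_*$ proves the theorem. The diagram is $T$-equivariant, with trivial action on the lower two rows, so the argument also holds equivariantly.
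\end{proof}

\subsection{The fundamental solution}
\begin{prop}\label{prop:L}
$L_{\Sym^dX}(\tau^{(d)},z)=L^{[d]}(z)$.
\end{prop}
\begin{proof}
Let $H$ be an ample class on $X$, and let $\gamma$ be a direction in which $\tau$ varies. By \eqref{eq:qde},
\[
z\partial_\gamma L(z/\lambda_i)=L(z/\lambda_i)\circ\lambda_i(\gamma\star),\qquad(\lambda_iH\cup{}+z\partial_H^Q)L(z/\lambda_i)=L(z/\lambda_i)\circ\lambda_i(H\star).
\]
On the sector $\lambda$ we have $H^{(d)}\cup=\sum_i\lambda_i(H\cup)_i$. Theorem \ref{thm:product} and Proposition \ref{prop:cohft} give the same formula for quantum products. By the Leibniz rule, $L^{[d]}$ satisfies \eqref{eq:qde} for $\Sym^dX$, with the classes $\gamma^{(d)}$ and $H^{(d)}$.

These equations have only one solution. At $\tau=0$, the second equation determines the coefficient of $Q^\beta$ from lower ones, because $z(H\cdot\beta)+[H^{(d)}\cup,\,\cdot\,]$ is invertible over $\Bbbk((z^{-1}))$ for $\beta\ne0$. The first equation then determines the dependence on $\tau$.
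\end{proof}

From now on, $\x$ denotes the general element of $V^{[d]}$.
\begin{cor}\label{cor:J}
For every smooth projective $X$, we have $J_{\Sym^dX}(\tau^{(d)}+\x,z)=L^{[d]}(z)\big(z+\x+\mathbf P(z)\big)$, where
\[
\mathbf P(z)=\sum_{n\ge2}\sum_\phi\frac{\gamma^\phi}{n!}\int_{\Mbar_{0,n+1}}\frac{(\Sym^d\Omega^{X,\tau})_{0,n+1}(\x,\ldots,\x,\gamma_\phi)}{z-\psi_{n+1}}.
\]
\end{cor}
\begin{proof}
Expand in $\x$. The terms of order $0$ and $1$ are given by \eqref{eq:qde}, and the others by the string equation and \eqref{eq:ancestor}. Now apply Theorem \ref{thm:product} and Proposition \ref{prop:L}.
\end{proof}

\section{The \texorpdfstring{$R$}{R}-matrix of \texorpdfstring{$\Sym^dX$}{Sym X}}
In this section we remove the integrals over $\Hbar$ when $X$ is semisimple. The first step holds for any CohFT.

\begin{thm}\label{thm:functor}
For every CohFT $\Omega$ and every $R$-matrix $R$, we have $\Sym^d(R.\Omega)=R^{[d]}.\Sym^d\Omega$.
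\end{thm}
\begin{proof}
Write $R=e^N$ and $\Omega_s=e^{sN}.\Omega$. Then $(e^{sN})^{[d]}=e^{s\hat N}$, where $\hat N(z)=\sum_jN(z/\lambda_j)_j$ on the sector $\lambda$. We show that $\Sym^d\Omega_s$ satisfies \eqref{eq:flow} with $\hat N$ in place of $N$. By the Leibniz rule, $\frac d{ds}\Omega_s^\bullet$ is given by the three terms of \eqref{eq:flow} on $\Mbar^\bullet$. We apply $|\Aut\bl|^{-1}\tgt_*\src^*$ to each term.

\smallskip\noindent\textbf{Legs.} The $\psi$-class at the $j$th point over the $i$th marking is $\psi_i/\lambda^i_j$. Summing over $j$ replaces $a_i$ by $-\hat N(\psi_i)a_i$.

\smallskip\noindent\textbf{Dilaton legs.} We have $\hat N(\psi)1=(N(\psi)1)^{(d)}$, so Lemma \ref{lem:points} with $m=1$ gives the required term.

\smallskip\noindent\textbf{Edges.} Use the second formula in \eqref{eq:boundary}, and apply the gluing axiom of $\Omega_s$ at the glued nodes other than the $j$th. The result is $\frac12\xi_*$ of the sum over $\kappa$ of the left side of \eqref{eq:average} for $\Omega_s$, with
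\[
E=\sum_j\Delta\otimes\cdots\otimes\frac1{\kappa_j}E_N\Big(\frac\psi{\kappa_j},\frac{\psi'}{\kappa_j}\Big)\otimes\cdots\otimes\Delta
=\frac{\hat N(\psi)\otimes1+1\otimes\hat N(\psi')}{\psi+\psi'}\,\Delta^{\otimes\ell(\kappa)}.
\]
Here $\psi,\psi'$ belong to the node of $C$. The multiplicity $1/\kappa_j$ has cancelled the rescaling of the denominator of $E_N$. Since $\hat N$ commutes with averaging, \eqref{eq:average} turns this into $\frac12\xi_*(\Sym^d\Omega_s)^\bullet(a,E_{\hat N})$.

\smallskip
So $\Sym^d\Omega_s$ and $e^{s\hat N}.\Sym^d\Omega$ satisfy the same equation and agree at $s=0$. Their classes are polynomials in $s$, and the equation determines the coefficients of $s^{k+1}$ from those of lower powers. Hence they agree at $s=1$.
\end{proof}

Now let $X$ be semisimple, and write $\Omega^{X,\tau}=R.\omega$ as in Theorem \ref{thm:teleman}. Let $e_0,\ldots,e_r$ be the primitive idempotents of $V\otimes K$. Put $D_j=(e_j,e_j)^{-1}$, and choose square roots of the $D_j$. For a multipartition $\sigma$ with underlying partition $\lambda$, let $e_\sigma$ be the sum of the tensors $e_{j_1}\otimes\cdots\otimes e_{j_\ell}$ such that the parts $\lambda_k$ with $j_k=j$ form $\sigma_j$. These are a basis of $W=V^{[d]}\otimes K$. For a multipartition $\nu$ of type $\mu$, define a scalar $D_\nu$ and a linear form $\varepsilon_\nu$ by
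\begin{equation}\label{eq:characters}
D_\nu=\prod_jD_j^{\mu_j}\Big(\frac{\mu_j!}{\dim\nu_j}\Big)^2,\qquad
\varepsilon_\nu(e_\sigma)=\prod_jD_j^{(\mu_j-\ell(\sigma_j))/2}f_{\nu_j}(\sigma_j)
\end{equation}
if $\sigma$ has type $\mu$, and $\varepsilon_\nu(e_\sigma)=0$ otherwise.

\begin{thm}\label{thm:allgenus}
If $X$ is semisimple, then $\Omega^{\Sym^dX,\tau^{(d)}}=R^{[d]}.\Sym^d\omega$, and
\[
(\Sym^d\omega)_{g,n}(a)=\sum_\nu D_\nu^{g-1}\prod_{i=1}^n\varepsilon_\nu(a_i).
\]
The algebra $(W,\star)$ at $\tau^{(d)}$ is semisimple, and its characters are the $\varepsilon_\nu$.
\end{thm}
\begin{proof}
The first statement follows from Theorems \ref{thm:product} and \ref{thm:functor}. The form $\omega_{g,n}$ vanishes on a list of idempotents unless they are all equal to one $e_j$, and then it is $D_j^{g-1}$. So $(\Sym^d\omega)_{g,n}(e_{\sigma^1},\ldots,e_{\sigma^n})$ counts tuples of covers $C'_0,\ldots,C'_r$ of a fixed smooth curve, where $C'_j$ has profiles $\sigma^1_j,\ldots,\sigma_j^n$. The weight of a tuple is $\prod_jD_j^{-\chi(\O_{C'_j})}$, divided by its number of automorphisms. If $C'_j$ has degree $\mu_j$, the Riemann-Hurwitz formula gives
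\[
-\chi(\O_{C_j'})=\mu_j(g-1)+\tfrac12\sum_i\big(\mu_j-\ell(\sigma_j^i)\big).
\]
By Frobenius's formula, the weighted number of such covers is $\sum_{\nu_j}(\mu_j!/\dim\nu_j)^{2g-2}\prod_if_{\nu_j}(\sigma^i_j)$. Multiplying over $j$ gives the stated formula.

The $\varepsilon_\nu$ form a basis of the dual space, because character tables are invertible. Also $\varepsilon_\nu(1)=1$. The $R$-matrix action does not change the classes on $\Mbar_{0,3}$, so the case $(g,n)=(0,3)$ shows that each $\varepsilon_\nu$ is multiplicative.
\end{proof}

Together with \eqref{eq:ancestor} and Proposition \ref{prop:L}, this gives every descendant series of $\Sym^dX$ with $2g-2+n>0$ as a finite sum over stable graphs. The set of graphs does not depend on $\beta$, and the only remaining integrals are $\psi$-integrals on moduli spaces of curves.

\section{Characterization of the \texorpdfstring{$J$}{J}-function}
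In this section and the next, $X$ is semisimple and the genus is zero. Put $\sR(z)=R^{[d]}(-z)$. Exponentials and logarithms in $W((z))[[\x]]$ refer to the product $\star$ at $\tau^{(d)}$.

\begin{thm}\label{thm:char}
There is a unique series $\mathbf f$ such that
\begin{enumerate}[label=\textbf{(\Roman*)}]
\item $\mathbf f\in1+\x/z+z^{-2}(\x)^2W[z^{-1}][[\x]]$, and\label{c:form}
\item $\log(\sR^{-1}\mathbf f)$ has at most a simple pole at $z=0$.\label{c:pole}
\end{enumerate}
It satisfies $J_{\Sym^dX}(\tau^{(d)}+\x,z)=zL^{[d]}(z)\mathbf f$.
\end{thm}

We need the standard description of the Givental cone of a point; see \cite[Theorem 1]{Giv04} and \cite[Proposition B.4]{CCIT09}. For $\mathbf t(z)=\sum_kt_kz^k$, put
\begin{equation}\label{eq:py}
\mathbf p(z)=\sum_{n\ge2}\frac1{n!}\int_{\Mbar_{0,n+1}}\frac{\mathbf t(\psi_1)\cdots\mathbf t(\psi_n)}{z-\psi_{n+1}},\qquad
y=\sum_{n\ge1}\frac1{n!}\int_{\Mbar_{0,n+2}}\mathbf t(\psi_1)\cdots\mathbf t(\psi_n).
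\end{equation}
Then
\begin{equation}\label{eq:point}
z+\mathbf t(-z)+\mathbf p(z)=ze^{y/z}v(z),\qquad\text{where $v$ has no negative powers of $z$.}
\end{equation}
For dimension reasons this is an identity in $\Q[t_2,t_3,\ldots]((z))[[t_0,t_1]]$. It therefore holds in any complete commutative $\Q$-algebra in which $t_0$ and $t_1$ are topologically nilpotent.

\begin{proof}[Proof of Theorem \ref{thm:char}]
Suppose two solutions first differ in degree $n$ in $\x$, by $\delta$. Their logarithms in \ref{c:pole} differ in that degree by $(\sR^{-1}1)^{-1}\star\sR^{-1}\delta$. This has the same pole order as $\delta$, which is at least two. This contradiction proves uniqueness.

Let $\mathbf f=1+(\x+\mathbf P)/z$, with $\mathbf P$ as in Corollary \ref{cor:J}. It satisfies \ref{c:form} because $\psi$ is nilpotent. Condition \ref{c:pole} is an instance of Givental's principle that $R$-matrices act linearly on cones \cite{Giv04}. We verify it directly.

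By Theorem \ref{thm:allgenus}, $\mathbf P$ is a sum over trees, which we root at the last leg. Every other half-edge at the root vertex carries a leg, a dilaton leg, or an edge followed by a rooted tree. Let $\mathbf t(\psi)\in W[[\psi,\x]]$ be the sum of these three contributions, and define $\mathbf p$ by \eqref{eq:py}. Modulo $\x$ only the dilaton leg remains, and it is divisible by $\psi^2$. So $t_0,t_1\in(\x)$. For the same reason, a vertex with fewer than three non-dilaton half-edges contributes zero to $\mathbf p$.

A genus-zero vertex multiplies its inputs using $\star$. Hence applying an operator series $F(\psi)/(z-\psi)$ at its outgoing half-edge gives $[F(z)\mathbf p(z)]_{\le-1}$. The adjoint of $R^{[d]}(\psi)^{-1}$ is $\sR(\psi)$, so the root leg gives
\[
\mathbf P=[\sR\mathbf p]_{\le-1}.
\]
Set $\psi=-z$ at the end of an edge nearer the root. The edge then acts by $(\sR(z)^{-1}\sR(\psi')-1)/(z-\psi')$, and so contributes $\sR^{-1}\mathbf P-\mathbf p$. Adding the three contributions,
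\[
\mathbf t(-z)=\sR^{-1}\x+(z\sR^{-1}1-z)+(\sR^{-1}\mathbf P-\mathbf p).
\]
This says $z\sR^{-1}\mathbf f=z+\mathbf t(-z)+\mathbf p$. By \eqref{eq:point},
\begin{equation}\label{eq:wkb}
\sR^{-1}\mathbf f=e^{y/z}\star v,\qquad y\in(\x)W[[\x]],\quad v\in W[[z,\x]].
\end{equation}
Since $v$ has constant term $1$, this proves \ref{c:pole}.
\end{proof}

\section{The \texorpdfstring{$I$}{I}-function and mirror theorem}
\subsection{Semisimple targets}
Define operators $A_k\in\End(W)[[\x]]$ by
\begin{equation}\label{eq:A}
A(z)=\sum_kA_kz^k=1-\sR(z)\,e^{-\x\star/z}\,\sR(z)^{-1},
\end{equation}
and define the \emph{$I$-function} by
\begin{equation}\label{eq:I}
I_{\Sym^dX}(\tau,\x,z)=zL^{[d]}(z)\Big(1+\sum_{n\ge1}\ \sum_{k_1,\ldots,k_n\ge1}z^{-k_1}A_{k_2-k_1}\cdots A_{k_n-k_{n-1}}A_{-k_n}1\Big).
\end{equation}
The operator $A_k$ has order at least $\max(1,-k)$ in $\x$. So each summand has order at least $\max(n,k_1,\ldots,k_n)$, and the sum is finite at each order. Let $\mathbf m(\x)$ be the coefficient of $z^{-1}$ in the parenthesis. Then $I=z+\tau^{(d)}+\mathbf m(\x)+O(z^{-1})$.

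\begin{thm}\label{thm:mirror}
If $X$ is semisimple, then $\mathbf m(\x)=\x+O(\x^2)$ and
\[
I_{\Sym^dX}(\tau,\x,z)=J_{\Sym^dX}\big(\tau^{(d)}+\mathbf m(\x),z\big).
\]
\end{thm}
\begin{proof}
In \eqref{eq:wkb}, compare the coefficients of $z^{-1}$ to first order in $\x$. This gives $y=\x+O(\x^2)$. Let $\mathbf m'$ be the inverse of the formal map $\x\mapsto y$, and let $\mathbf g=\mathbf f(\mathbf m'(\x))$. By \eqref{eq:wkb}, the series $(1-A)\mathbf g=\sR\,v(\mathbf m'(\x))$ has no negative powers of $z$. Since $\mathbf g-1$ has only negative powers,
\[
\mathbf g=1+[A\mathbf g]_{\le-1}.
\]
As $A$ vanishes at $\x=0$, we may iterate this equation. For $w\in W$ we have $[Az^{-k}w]_{\le-1}=\sum_{k'\ge1}z^{-k'}A_{k-k'}w$, so $\mathbf g$ is the parenthesis in \eqref{eq:I}. By \ref{c:form}, its coefficient of $z^{-1}$ is $\mathbf m'$. Thus $\mathbf m=\mathbf m'$, and Theorem \ref{thm:char} finishes the proof.
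\end{proof}

We can also write $J$ with no change of variables. Define a product on $W((z))$ by
\begin{equation}\label{eq:circ}
f\circ g=\sR\big(\sR^{-1}f\star\sR^{-1}g\star(\sR^{-1}1)^{-1}\big).
\end{equation}
Consider planar rooted trees $\Gamma$ in which every vertex other than a leaf has at least two children. Put $F_\Gamma=\x/z$ if $\Gamma$ is a single leaf. If the root has subtrees $\Gamma_1,\ldots,\Gamma_k$, put
\[
F_\Gamma=\frac{(-1)^k}k\big[F_{\Gamma_1}\circ\cdots\circ F_{\Gamma_k}\big]_{\le-2}.
\]
The degree of $F_\Gamma$ in $\x$ is the number of leaves.

\begin{thm}\label{thm:trees}
If $X$ is semisimple, then $J_{\Sym^dX}(\tau^{(d)}+\x,z)=zL^{[d]}(z)\big(1+\sum_\Gamma F_\Gamma\big)$.
\end{thm}
\begin{proof}
The map $f\mapsto\sR^{-1}f\star(\sR^{-1}1)^{-1}$ takes $\circ$ to $\star$, fixes $1$, and preserves pole orders. Write $\mathbf f=1+F$. Then \ref{c:pole} says that $\sum_{k\ge1}(-1)^{k-1}F^{\circ k}/k$ has at most a simple pole. With \ref{c:form}, this gives $F=\x/z+\sum_{k\ge2}\frac{(-1)^k}k[F^{\circ k}]_{\le-2}$. Iterating yields the sum over trees.
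\end{proof}

\subsection{Projective space}
Let $X=\P^r$ and $T=(\C^*)^{r+1}$. The hyperplane class $h$ restricts to $\alpha_j$ at the fixed point $P_j$. Put $\tau=\sum_it_i(h-\alpha_i)$ and $q=Qe^{\sum_it_i}$. By \cite{Giv96}, for $0\le k\le r$ we have $h^{\star k}=h^k$ and
\begin{equation}\label{eq:LPr}
L(z)h^k\big|_{P_j}=e^{\sum_it_i(\alpha_j-\alpha_i)/z}\sum_{\beta\ge0}\frac{q^\beta(\alpha_j+\beta z)^k}{\prod_{\gamma=1}^\beta\prod_{i=0}^r(\alpha_j-\alpha_i+\gamma z)}.
\end{equation}
The quantum relation is $\prod_i(h-\alpha_i)=q$. Let $p_j\in\Lambda$ be its root with $p_j\equiv\alpha_j$ modulo $Q$. Then $D_j=\prod_{i\ne j}(p_j-p_i)$. Let $\delta_j\in1+Q\Lambda$ be the square root of $D_j/\prod_{i\ne j}(\alpha_j-\alpha_i)$. With $B_m$ the Bernoulli numbers, define
\begin{equation}\label{eq:M}
M(z)a\big|_{P_j}=\exp\Big(-\sum_{m\ge1}\sum_{i\ne j}\frac{B_{2m}}{2m(2m-1)}\Big(\frac z{\alpha_j-\alpha_i}\Big)^{2m-1}\Big)\cdot L(z)a\big|_{P_j}.
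\end{equation}
In $M$, the coefficient of each monomial in $Q$ and $t$ is expanded at $z=0$. We have $M(z)^{-1}=M(-z)^*$.

Let $\varphi_j$ be the class that restricts to $1$ at $P_j$ and to $0$ at the other fixed points, and let $\Psi\varphi_j=\delta_je_j$. Givental's localization calculation \cite[Sections 2.1--2.2]{Giv01} (see \cite{Jan} for the statement on $\Mbar_{g,n}$) shows that $R$ has entries in $\Lambda[[z]]$ and that
\begin{equation}\label{eq:givental}
M(z)=e^{U/z}\,\Psi^{-1}R(-z)^{-1}.
\end{equation}
Here $U\varphi_j=u_j\varphi_j$, where $u_j\in(Q,t)\Lambda$ are the canonical coordinates.

Define $\varphi_\sigma$ from the $\varphi_j$ as $e_\sigma$ was defined from the $e_j$. Write the component of $\x$ in the sector $\lambda$ as a polynomial $\x_\lambda(h_1,\ldots,h_\ell)$ of degree at most $r$ in each variable. Put
\begin{equation}\label{eq:xtilde}
\tilde\x=\sum_\sigma\x_\lambda(p_{j_1},\ldots,p_{j_\ell})\prod_j\delta_j^{\mu_j-\ell(\sigma_j)}\,\varphi_\sigma.
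\end{equation}
Here $\sigma$ has type $\mu$ and underlying partition $\lambda$, and the part $\lambda_k$ belongs to $\sigma_{j_k}$. Finally, $\cup$ denotes the Chen-Ruan product. Its characters $\varepsilon^0_\nu$ are given by \eqref{eq:characters} at $Q=0$, where $e_\sigma$ becomes $\varphi_\sigma$.

\begin{cor}\label{cor:Pr}
For all $d,r\ge1$, Theorems \ref{thm:mirror} and \ref{thm:trees} hold for $\Sym^d\P^r$ with $L$ as in \eqref{eq:LPr} and
\[
A=1-(M^{[d]})^{-1}e^{-\tilde\x\cup/z}M^{[d]},\qquad f\circ g=(M^{[d]})^{-1}\Big(\frac{M^{[d]}f\cup M^{[d]}g}{M^{[d]}1}\Big).
\]
In particular, $I_{\Sym^d\P^r}(\tau,\x,-z)$ is a $\Lambda[[\x]]$-valued point of $\mathcal L_{\Sym^d\P^r}$. If $\x=\sum_\lambda x_\lambda1_\lambda$ is a combination of fundamental classes of sectors, then $I_{\Sym^d\P^r}$ agrees modulo $(\x)^2$ with the $I$-function of \cite{Sil}.
\end{cor}
\begin{proof}
By \eqref{eq:givental}, $\sR^{-1}=\Psi^{[d]}(e^{-U/z})^{[d]}M^{[d]}$. If $\sigma$ has type $\mu$, then
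\[
\Psi^{[d]}(e^{-U/z})^{[d]}\varphi_\sigma=e^{-\sum_j\mu_ju_j/z}\prod_j\delta_j^{\ell(\sigma_j)}\,e_\sigma.
\]
So \eqref{eq:characters} gives, for $\nu$ of type $\mu$,
\[
\varepsilon_\nu(\sR^{-1}f)=e^{-\sum_j\mu_ju_j/z}\prod_j\delta_j^{\mu_j}\cdot\varepsilon_\nu^0(M^{[d]}f).
\]
Since $\x=\sum_\sigma\x_\lambda(p_{j_1},\ldots,p_{j_\ell})e_\sigma$, we also have $\varepsilon_\nu(\x)=\varepsilon^0_\nu(\tilde\x)$. The operator $1-A$ is determined by the fact that it multiplies the linear form $f\mapsto\varepsilon_\nu(\sR^{-1}f)$ by $e^{-\varepsilon_\nu(\x)/z}$. Rescaling these forms changes neither $A$ nor the product \eqref{eq:circ}. This gives both formulas.

The operators $\sR$ and $\x\star$ have coefficients in $\Lambda$, hence so does $\mathbf m$. The statement about the cone now follows from Theorem \ref{thm:mirror}. Finally, $I\equiv L^{[d]}(z)(z+\x)$ modulo $(\x)^2$. The coefficient of $\varphi_\sigma$ in this series is
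\[
\big(z\delta_{\lambda,(1,\ldots,1)}+x_\lambda\big)\prod_{j=0}^r\prod_{\eta\in\sigma_j}L(z/\eta)1\big|_{P_j}.
\]
By \eqref{eq:LPr}, this is the series defined at the start of \cite[Section 6]{Sil}.
\end{proof}

\begin{rem}\label{rem:noneq}
Theorem \ref{thm:mirror} also applies to $\P^r$ with trivial $T$. In that case $R$ is the homogeneous solution of the quantum differential equation \cite{Giv01,Tel}. Explicitly, $R(-z)^{-1}h^k=\sum_{m\ge0}c_{k,m}z^mh^{\star(k-m)}$, where the rational numbers $c_{k,m}$ are determined by
\[
c_{k,0}=1,\qquad c_{k+1,m+1}=c_{k,m+1}+\frac{k-m-r/2}{r+1}\,c_{k,m},\qquad c_{r+1,m}=c_{0,m}.
\]
For instance, $c_{k,1}=\big(r(r+2)-12k(r+1-k)\big)/\big(24(r+1)\big)$.
\end{rem}

\begin{ex}
The trees with at most two leaves give $J\equiv zL^{[d]}e^{\x\star/z}1$ modulo $(\x)^3$. The first correction comes from the trees with three leaves. Writing $R^{[d]}=1+\hat R_1z+\cdots$, they give
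\[
\int_{\Mbar_{0,4}}\Omega_{0,4}(\x,\x,\x,\x)=(\hat R_11,\x^{\star4})-4(\hat R_1\x,\x^{\star3})+3(\hat R_1\x^{\star2},\x^{\star2}).
\]
Take $X=\P^r$, $d=2$ and trivial $T$, and let $[a]$ be the class $a$ in the twisted sector. Then $\hat R_1[a]=\frac12[R_1a]$ and $[a]^{\star2}=\sum_jD_ja(p_j)^2e_j\otimes e_j$. Using Remark \ref{rem:noneq} and polarizing, we find
\[
\big\langle[h^{k_1}],\ldots,[h^{k_4}]\big\rangle_{0,4,\beta}^{\Sym^2\P^r}=\frac18\Big(\sum_{i=1}^4k_i(r+1-k_i)-r(r+2)\Big)
\]
whenever $0\le k_i\le r$ and $\sum_ik_i=1+(r+1)\beta$. For $\beta=0$ this is $-\frac14\int_{\P^r}h\,c_{r-1}(T\P^r)$. That agrees with the direct computation, in which $\frac14$ is the degree of the Hodge bundle on the space of double covers with four branch points.
\end{ex}

\section{Appendix: the combinatorial identities}\label{sec:appendix}
We prove Identities 7.1 and 7.2 of \cite{Sil}. Let $s_k^{(j)}$ be formal variables, standing for the sums $\sum_{i\ne j}s_k^{(j,i)}$ of that paper. Put
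\[
G_j(w,z)=\sum_{n+m\ge1}s^{(j)}_{n+m-1}\frac{B_m}{m!}\frac{w^n}{n!}z^{m-1},\qquad
\Phi_j(z)=\sum_{\beta\ge0}\frac{Q^\beta}{\beta!(-z)^\beta}e^{-G_j(-\beta z,z)}.
\]
Fix a type $\mu$. Let $1_\sigma$ denote the class sums in the group algebra of $S_\mu=\prod_jS_{\mu_j}$, and put
\[
I^{\mathrm{untw}}_\mu=-z\prod_j\Phi_j(z)^{\mu_j}+\sum_{\sigma\ne(1,\ldots,1)}x_\sigma1_\sigma\prod_j\prod_{\eta\in\sigma_j}\Phi_j(z/\eta).
\]
Let $-z+\mathbf t_\mu(z)$ be the part of this series with nonnegative powers of $z$. With $1^\sigma$ the dual basis, let
\[
\tau^\sigma=\sum_{n\ge1}\frac1{n!}\big\langle1,1^\sigma,\mathbf t_\mu(\psi),\ldots,\mathbf t_\mu(\psi)\big\rangle^{BS_\mu}_{0,n+2}.
\]
We have fixed three normalizations that are needed for the identities to hold at lowest order: the leading term is $-z$, the insertion is the dual class, and $x_{(1,\ldots,1)}=0$.

\begin{prop}
We have $\Phi_j=e^{-w_j/z}g_j(z)$, where $g_j$ has no negative powers of $z$ and
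\[
w_j=\sum_{n_0,n_1,\ldots\ge0}\frac{(1+\sum_kkn_k)^{-2+\sum_kn_k}}{\prod_kn_k!\,(k!)^{n_k}}\,Q^{1+\sum_kkn_k}\prod_k\big(s_k^{(j)}\big)^{n_k}.
\]
Modulo $(\x)^2$, we have $\tau^{(1,\ldots,1)}=\sum_j\mu_jw_j$, and $\tau^\sigma=x_\sigma\prod_jg_j(0)^{\ell(\sigma_j)-\mu_j}$ for every other $\sigma$.
\end{prop}
\begin{proof}
Drop the index $j$, and let $\vartheta=-zQ\partial_Q$. Define $w(\epsilon,z)$ by $e^{-w/z}=e^{-\epsilon G(\vartheta,z)}e^{-Q/z}$, so that $\epsilon=1$ gives $\Phi$. Then
\[
\partial_\epsilon w=zG(\vartheta+Q\partial_Qw,z)\cdot1,\qquad w|_{\epsilon=0}=Q.
\]
The series $zG$ has no negative powers of $z$. By induction on the degree in $\epsilon$, neither does $w$. Now set $z=0$, and let $p=Q\partial_Qw$ and $\mathbf s(p)=\sum_ks_kp^k/k!$. The equation becomes $\partial_\epsilon p=\mathbf s(p)\,Q\partial_Qp$, whose solution is given by $p=Qe^{\epsilon\mathbf s(p)}$. Also $w$ vanishes at $Q=z=0$. By Lagrange inversion, the coefficient of $Q^n$ in $w(1,0)$ is $n^{-2}$ times the coefficient of $p^{n-1}$ in $e^{n\mathbf s(p)}$. This is the stated formula.

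Let
\[
y'=\sum_j\mu_jw_j+\sum_{\sigma\ne(1,\ldots,1)}x_\sigma\prod_jg_j(0)^{\ell(\sigma_j)-\mu_j}1_\sigma.
\]
Since $\sum_{\eta\in\sigma_j}\eta=\mu_j$, every term of $I_\mu^{\mathrm{untw}}$ has the same factor $e^{-\sum_j\mu_jw_j/z}$. It follows that, modulo $(\x)^2$, the series $e^{y'/z}I_\mu^{\mathrm{untw}}$ has only positive powers of $z$. Write $\mathbf t_\mu=\sum_kt_kz^k$. The vanishing of the coefficient of $z^0$ says that
\[
y'=\sum_kt_k\,(y')^k/k!.
\]
By \cite[Proposition 3.4]{JK}, $\sum_\sigma\tau^\sigma1_\sigma$ is the element $y$ of \eqref{eq:py} for $\mathbf t=\mathbf t_\mu$, computed in the center of the group algebra. By \eqref{eq:point}, $y$ satisfies the same equation as $y'$. The $t_k$ are topologically nilpotent, so this equation has only one topologically nilpotent solution. Hence $y=y'$ modulo $(\x)^2$.
\end{proof}

\begin{thebibliography}{CCIT15}
\bibitem[ACV]{ACV} D. Abramovich, A. Corti, A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003).
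\bibitem[AGV]{AGV} D. Abramovich, T. Graber, A. Vistoli, \emph{Gromov-Witten theory of Deligne-Mumford stacks}, Amer. J. Math. 130 (2008).
\bibitem[AV]{AV} D. Abramovich, A. Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. 15 (2002).
\bibitem[Beh97]{Beh97} K. Behrend, \emph{Gromov-Witten invariants in algebraic geometry}, Invent. Math. 127 (1997).
\bibitem[Beh99]{Beh99} K. Behrend, \emph{The product formula for Gromov-Witten invariants}, J. Algebraic Geom. 8 (1999).
\bibitem[CCIT09]{CCIT09} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, \emph{Computing genus-zero twisted Gromov-Witten invariants}, Duke Math. J. 147 (2009).
\bibitem[CCIT15]{CCIT15} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, \emph{A mirror theorem for toric stacks}, Compos. Math. 151 (2015).
\bibitem[CG]{CG} T. Coates, A. Givental, \emph{Quantum Riemann-Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007).
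\bibitem[Cos]{Cos} K. Costello, \emph{Higher genus Gromov-Witten invariants as genus zero invariants of symmetric products}, Ann. of Math. 164 (2006).
\bibitem[FLS]{FLS} E. Feigin, J. van de Leur, S. Shadrin, \emph{Givental symmetries of Frobenius manifolds and multi-component KP tau-functions}, arXiv:0905.0795.
\bibitem[Giv96]{Giv96} A. Givental, \emph{Equivariant Gromov-Witten invariants}, Int. Math. Res. Not. (1996).
\bibitem[Giv01]{Giv01} A. Givental, \emph{Semisimple Frobenius structures at higher genus}, Int. Math. Res. Not. (2001).
\bibitem[Giv04]{Giv04} A. Givental, \emph{Symplectic geometry of Frobenius structures}, in Frobenius Manifolds, Vieweg, 2004.
\bibitem[HM]{HM} J. Harris, D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).
\bibitem[HW]{HW} L. Herr, J. Wise, \emph{Costello's pushforward formula: errata and generalization}, arXiv:2103.10348.
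\bibitem[Jan]{Jan} F. Janda, \emph{Comparing tautological relations from the equivariant Gromov-Witten theory of projective spaces and spin structures}, arXiv:1407.4778.
\bibitem[JK]{JK} T. Jarvis, T. Kimura, \emph{Orbifold quantum cohomology of the classifying space of a finite group}, Contemp. Math. 310 (2002).
\bibitem[KM]{KM} M. Kontsevich, Yu. Manin, \emph{Relations between the correlators of the topological sigma-model coupled to gravity}, Comm. Math. Phys. 196 (1998).
\bibitem[LS]{LS} M. Lehn, C. Sorger, \emph{The cup product of Hilbert schemes for K3 surfaces}, Invent. Math. 152 (2003).
\bibitem[Man]{Man} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012).
\bibitem[Nes]{Nes} D. Nesterov, \emph{Gromov-Witten/Hurwitz wall-crossing}, arXiv:2208.00889.
\bibitem[PPZ]{PPZ} R. Pandharipande, A. Pixton, D. Zvonkine, \emph{Relations on $\Mbar_{g,n}$ via 3-spin structures}, J. Amer. Math. Soc. 28 (2015).
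\bibitem[PT]{PT} R. Pandharipande, H.-H. Tseng, \emph{Higher genus Gromov-Witten theory of $\mathrm{Hilb}^n(\C^2)$ and CohFTs associated to local curves}, Forum Math. Pi 7 (2019).
\bibitem[Sil]{Sil} R. Silversmith, \emph{Gromov-Witten invariants of $\Sym^d\P^r$}, arXiv:1611.05941.
\bibitem[Tel]{Tel} C. Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012).
\bibitem[Tse]{Tse} H.-H. Tseng, \emph{Orbifold quantum Riemann-Roch, Lefschetz and Serre}, Geom. Topol. 14 (2010).
\bibitem[vdL]{vdL} J. van de Leur, \emph{Twisted $GL_n$ loop group orbit and solutions of the WDVV equations}, Int. Math. Res. Not. (2001).
\bibitem[Wis]{Wise} J. Wise, \emph{The genus zero Gromov-Witten invariants of the symmetric square of the plane}, Comm. Anal. Geom. 19 (2011).
\bibitem[Zon]{Zong} Z. Zong, \emph{Equivariant Gromov-Witten theory of GKM orbifolds}, arXiv:1604.07270.
\end{thebibliography}
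\end{document}
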